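\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\LR}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[One-dimensional NLKG: all powers, no symmetry]{Global dynamics above the ground state for the one-dimensional NLKG equation:\\ all powers and no symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
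Krieger, Nakanishi and Schlag divided the even solutions of the focusing Klein-Gordon equation on the line, with power $p>5$ and energy at most slightly above that of the ground state, into nine classes. We prove such a classification for every $p>1$ and without symmetry. Global solutions that stay away from the solitons scatter if $p\ge5$, and those trapped by the solitons converge locally to a moving soliton if $p>3$. On the other hand, for every $p>5$ we construct trapped solutions that are not asymptotic to a soliton plus a free wave. Thus evenness cannot be removed from the statement that trapped solutions scatter.
\end{abstract}

\maketitle

\section{Introduction}

We study the real solutions of
\begin{equation}\label{KG}
u_{tt}-u_{xx}+u=f(u):=|u|^{p-1}u,\qquad p>1,
\end{equation}
with $\vec u=(u,u_t)$ in $\HH=H^1\times L^2(\R)$. The norm of $\HH$ is written $\|\cdot\|$. The energy
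\[
E(\vec u)=\tfrac12\|\vec u\|^2-\tfrac1{p+1}N(u),\qquad N(u)=\int|u|^{p+1}dx,
\]
is conserved. The ground state and the solitons of velocity $c\in(-1,1)$ are
\[
Q=\big(\tfrac{p+1}2\sech^2\tfrac{(p-1)x}2\big)^{\frac1{p-1}},\qquad Q_c=Q\big(\cdot/\sqrt{1-c^2}\big),\qquad \vec Q_c=(Q_c,-cQ_c').
\]
Put $\vec Q=(Q,0)$, $E_*=E(\vec Q)$, $N_*=N(Q)$ and
\[
d(\vec u)=\inf_{\pm,\,y}\|\vec u\mp\vec Q(\cdot-y)\|,\qquad \HH^\e=\{\vec u\in\HH\mid E(\vec u)<E_*+\e^2\}.
\]
A \emph{free wave} is a finite energy solution of $v_{tt}-v_{xx}+v=0$.

For $p>5$ and small $\e$, Krieger, Nakanishi and Schlag \cite{KNS} proved that an even solution in $\HH^\e$ blows up, scatters to $0$, or scatters to $\pm Q$, and that all nine combinations occur as $t\to\pm\infty$. They expected that evenness could be dropped and that $p$ could be lowered. We show that the classification needs neither restriction.

\begin{thm}\label{T1}
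Let $p>1$. There are $C,\kappa,\e_*>0$ such that, for $0<\e\le\e_*$, every solution with data in $\HH^\e$ does exactly one of the following in positive time.
\begin{itemize}
\item[(B)] It blows up in finite time.
\item[(C)] It is global and \emph{confined}: $N(u(t))\le N_*-\kappa$ for all large $t$.
\item[(T)] It is global and \emph{trapped}: $d(\vec u(t))\le C\e$ for all large $t$.
\end{itemize}
The same holds in negative time, and all nine combinations occur, already for even data. The sets of data leading to {\rm(B)} and to {\rm(C)} are open.
\end{thm}

\begin{thm}\label{T2}
If $\e_*$ is small enough, the following holds as $t\to\infty$.
\begin{itemize}
\item[(i)] If $p\ge5$, every confined solution scatters to a free wave in $\HH$.
\item[(ii)] If $p>3$ and $u$ is trapped, there is a $C^1$ path $y$ with $\dot y\to c_\infty\in(-1,1)$ such that $\vec u(t,\cdot+y(t))\to\pm\vec Q_{c_\infty}$ in $H^1_\loc\times L^2_\loc$.
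\item[(iii)] If $p\ge5$ and $u$ is even and trapped, then $u\mp Q$ scatters to a free wave in $\HH$.
\end{itemize}
\end{thm}

These two theorems contain \cite[Theorem 1.1]{KNS} and extend it, as stated there, to the mass-critical power $p=5$. The natural complete statement would be (iii) for all data, with a moving soliton in place of $Q$. This is what happens in three dimensions \cite{NS2}. On the line it is false in the whole range of \cite{KNS}.

\begin{thm}\label{T3}
Let $p>5$. For every small $m>0$ there is a solution with $d(\vec u(t))\lesssim m$ for all $t\ge0$ and
\[
\vec u(t)=\big(\vec Q+\vec b(t)\big)(\cdot-y(t))+\vec v(t)+o_\HH(1)\qquad(t\to\infty),
\]
where $v$ is a free wave, $\|\vec b(t)\|\to m$ and $\|\p_x\vec b(t)\|\to0$. There are no functions $\tilde c(t),\tilde y(t)$ for which $\vec u(t)\mp\vec Q_{\tilde c(t)}(\cdot-\tilde y(t))$ is asymptotic in $\HH$ to a free wave.
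\end{thm}

We do not decide whether scattering in $\HH$ holds for $3<p<5$, which is also part of the expectation in \cite{KNS}. For these powers it appears to be unknown even for small data. Nor do we treat $p=5$ in Theorem~\ref{T3}.

Below $E_*$, the dichotomy is due to Payne and Sattinger \cite{PS}. Scattering was proved there in \cite{IMN} for $p>5$, and in \cite{IIO} for $p=5$ by the method of \cite{KSV}. Above $E_*$, the scheme of an ejection lemma followed by a one-pass theorem is that of Nakanishi and Schlag \cite{NS1}. Their one-pass theorem uses the sign of the virial functional, which degenerates at $p=5$ and is lost for $p<5$. We prove instead that the global solution emanating from $Q$ sends energy to infinity at positive speed, and that this energy never returns. The principle that absence of radiation forces rapid decay is familiar from \cite{FH,Sig}. Theorem~\ref{T2}(i) follows the method of \cite{KM,KSV} and uses Dodson's theorem \cite{Dod}.

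The earlier asymptotic stability results for $p<5$ that we know concern even solutions near $Q$, see \cite{KMM,LL,CMMS,KP,LS,PP}. In particular, the even case of Theorem~\ref{T2}(ii) is due to Kowalczyk, Martel and Mu\~noz \cite{KMM}. We use their first virial estimate, in a moving frame as was done for kinks in \cite{KMMV}. As in \cite{CM}, a resolvent estimate replaces the second one.

In Theorem~\ref{T3}, a sequence of small wave packets accelerates the soliton, which acts as a wall for long waves and pushes a cloud of them along forever. Trapping by accelerating solitons is known in optics \cite{GS}. Chen, Holmer and Shen \cite{CHS1,CHS2} recently used the quadratic impulses of radiation packets to keep the shape of a core from converging for energy-critical wave equations. Here the soliton profile converges, and it is the remainder that fails to be free. Solving backward in time and removing the unstable mode by Brouwer's theorem goes back to \cite{CMM}.

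\section{Confinement versus blowup for all powers}

Let $\nu=\frac{p-1}{2(p+1)}$, so that $E_*=\nu N_*=\|Q'\|_2^2$ and $\|Q\|_{H^1}^2=N_*$. All solutions in this section have $E\le E_*+1$.

\subsection{Variational and hyperbolic estimates}

The extremals of
\begin{equation}\label{sob}
N_*^{2\nu}\|\phi\|_{p+1}^2\le\|\phi\|_{H^1}^2
\end{equation}
are the multiples of the translates of $Q$, and normalized extremizing sequences are precompact modulo translations \cite{Lio}. By \eqref{sob}, $E(\vec u)\simeq\|\vec u\|^2$ when $N(u)\le N_*$.

\begin{lem}\label{var}
For each $\de>0$ there is $\kappa(\de)>0$ such that $E(\vec u)\le E_*+\kappa(\de)$ and $|N(u)-N_*|\le\kappa(\de)$ imply $d(\vec u)<\de$.
\end{lem}
\begin{proof}
If $E(\vec u_n)\le E_*+o(1)$ and $N(u_n)\to N_*$, then $\|\vec u_n\|^2\le N_*+o(1)$. So the first components extremize \eqref{sob} and the second ones tend to zero.
\end{proof}

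The function $h=\|u\|_2^2$ satisfies
\begin{equation}\label{hdd}
\ddot h=4\|u_t\|_2^2+4(\nu N-E)=(p+3)\|u_t\|_2^2+(p-1)\|u\|_{H^1}^2-2(p+1)E.
\end{equation}
Set $\mu=\sqrt{p-1}$ and $B=\dot h+\mu h-2(p+1)(E_*+1)/\mu$. Then $\dot B\ge\mu B$.

\begin{lem}\label{blow}
A solution blows up in finite positive time if and only if $B>0$ at some time, and then $B\to\infty$. In particular, blowup is an open condition.
\end{lem}
\begin{proof}
If $B>0$ at some time and $u$ is global, then $h\to\infty$. By \eqref{hdd}, $h\ddot h\ge\frac{p+3}4\dot h^2$ for large $t$. So $h^{-(p-1)/4}$ is positive, concave and tends to zero, which is impossible.

Conversely, let $H=1+\|\vec u\|^2$. Then $N\lesssim H$ and $\|u\|_\infty^{(p+3)/2}\lesssim N^{1/2}\|u_x\|_2\lesssim H$, so $\dot H=2\LR{f(u),u_t}\lesssim H^2$. Hence $\int H\,dt$ diverges at a blowup time, and $\dot h\to\infty$ by \eqref{hdd}.
\end{proof}

Let $V=pQ^{p-1}$ and $L=-\p_x^2+1-V$. The kernel of $L$ is spanned by $Q'$. Its only negative eigenvalue is $-k^2$, where $1+k^2=(p+1)^2/4$, and the normalized eigenfunction $\rho$ is a positive multiple of $Q^{(p+1)/2}$. Put
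\[
\la_\pm(\vec v)=\LR{kv_1\pm v_2,\rho},\qquad Y_\pm=(\rho,\pm k\rho)/(2k).
\]
For a large constant $C$,
\begin{equation}\label{coer}
\|\vec v\|^2\lesssim\LR{Lv_1,v_1}+\|v_2\|_2^2+C\big(\la_+^2+\la_-^2+\LR{v_1,Q'}^2\big).
\end{equation}

Fix a small $\de_0>0$. While $d(t):=d(\vec u(t))\le\de_0$, write $\vec u=\pm(\vec Q+\vec v)(\cdot-y)$ with $v_1\perp Q'$. Then $|\dot y|\lesssim\|\vec v\|\simeq d$. Let $\e_u=(E-E_*)_+^{1/2}$. Expanding the energy and the equation, and using \eqref{coer}, we get
\begin{equation}\label{ode}
d\lesssim\e_u+|\la_+|+|\la_-|,\qquad|\dot\la_\pm\mp k\la_\pm|\lesssim\de_0^{\min(1,p-1)}d.
\end{equation}
Integrate $\la_-$ forward and $\la_+$ backward. If $d\le\de_0$ on $[t_1,t_2]$, this gives
\begin{equation}\label{dich}
d(t)\lesssim\e_u+e^{-k(t-t_1)/2}d(t_1)+e^{-k(t_2-t)/2}d(t_2)\qquad(t_1\le t\le t_2).
\end{equation}

\subsection{The unstable manifold}

\begin{lem}\label{Wlem}
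There are even solutions $W_\pm$ of energy $E_*$ such that
\begin{equation}\label{Was}
W_\pm=Q\mp e^{kt}\rho+O(e^{2kt}Q)\qquad(t\to-\infty),
\end{equation}
and likewise for first derivatives. The solution $W_+$ is global with $N<N_*$, while $W_-$ has $N>N_*$ and blows up. Every solution $u\ne Q$ with $\|\vec u-\vec Q\|=O(e^{kt/2})$ as $t\to-\infty$ is a time translate of $W_+$ or $W_-$.
\end{lem}
\begin{proof}
We seek $W_\pm=Q(1+g)$ with $g=\sum_{n\ge1}z^ng_n(x)$, $z=\mp e^{kt}$ and $g_1=\rho/Q$. For $n\ge2$, the equation says that $(L+n^2k^2)(Qg_n)$ is the coefficient of $z^n$ in $Q^p[(1+g)^p-1-pg]$. The operators $(L+n^2k^2)^{-1}$ preserve positivity. Since $LQ=-(p-1)Q^p$ and $Q^p\lesssim\rho$, we have $(L+n^2k^2)(Q+C\rho)\ge n^2k^2Q$. Thus $Q^{-1}(L+n^2k^2)^{-1}Q$ has norm $O(n^{-2})$ on $L^\infty$. For small $r$, a contraction in the Banach algebra with norm $\sum r^n\|g_n\|_\infty$ produces $g$. The equation bounds $(Qg_n)''$, and \eqref{Was} follows.

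By Lemma~\ref{var}, $N(W_\pm)$ never equals $N_*$, and \eqref{Was} gives the signs. So $W_+$ is global. For $W_-$, the function $\dot h$ is positive and increasing by \eqref{hdd}, and Lemma~\ref{blow} gives blowup.

Finally, let $\eta$ be the difference of two solutions that are $O(e^{kt/2})$-close to $Q$, and suppose $\la_+(\vec\eta(t_1))=0$ at a very negative $t_1$. The linearized flow on $\{\la_+=0\}$ grows at most linearly in forward time. Apply Duhamel's formula from $-\infty$ to that component, and from $t_1$ to $\la_+$. This bounds $\sup_{t\le t_1}e^{-kt/2}\|\vec\eta\|$ by half of itself, so $\eta=0$. The last claim follows, because $Q$ and the time translates of $W_\pm$ realize all small values of $\la_+$.
\end{proof}

\begin{lem}\label{exit}
Suppose that $E(\vec u_n)\le E_*+o(1)$, that $d(\vec u_n)\le\de_0$ on $[T_n,0]$, and that $d(\vec u_n(T_n))\to0$, $d(\vec u_n(0))=\de_0$. After translations in $x$, changes of sign and extraction, $\vec u_n(0)\to\vec W_\pm(t_0)$ in $\HH$ for one choice of sign and some $t_0$. Moreover $\mp\la_+(\vec W_\pm(t_0)-\vec Q)>0$.
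\end{lem}
\begin{proof}
We have $T_n\to-\infty$. Normalize $y_n(0)=0$. A subsequence converges locally uniformly, and weakly in $\HH$ at each time, to a solution $u$ on $(-\infty,0]$. By \eqref{dich}, $\|\vec u-\vec Q(\cdot-y)\|+|\dot y|\lesssim e^{kt/2}$. After a translation, $u$ is therefore $Q$ or a time translate of $W_\pm$. The Brezis--Lieb lemma gives $E(\vec u_n(0)-\vec u(0))\le o(1)$. This difference has norm $O(\de_0)$, so it tends to zero, and $u\neq Q$. Since $d(\vec W_\pm)\lesssim\de_0$ up to time $t_0$, the last claim follows from \eqref{Was}.
\end{proof}

\subsection{A convexity property of the energy distribution}

Define the densities
\[
e_0=u_t^2+u_x^2+u^2,\qquad e=\tfrac12e_0-\tfrac1{p+1}|u|^{p+1},\qquad\LL=e-u_t^2.
\]
For solutions,
\begin{equation}\label{cons}
e_t=(u_tu_x)_x,\quad(u_tu_x)_t=(u_x^2-\LL)_x,\quad\LL=\tfrac14(\p_x^2-\p_t^2)u^2+\nu|u|^{p+1}.
\end{equation}
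Hence there is a function $\Phi$ with
\[
\Phi(0,0)=0,\qquad\Phi_x=-\int_x^\infty e,\qquad\Phi_t=-\int_x^\infty u_tu_x,\qquad\Phi_{tt}=u_x^2-\LL.
\]
If $N(u)\le N_*$ and $\eta>0$ is a weight with $|\eta'|\ll\eta$, then H\"older's inequality and \eqref{sob} give $\int\eta|u|^{p+1}\le\|\sqrt\eta\,u\|_{H^1}^2$. Therefore
\begin{equation}\label{wco}
\int\eta e\gtrsim\int\eta e_0.
\end{equation}

\begin{lem}\label{convex}
There are $C,\gamma>0$, depending only on $p$, such that if $N(u)\le N_*$ on $[0,T]$, then
\[
\frac{\Phi(s,0)}s\le\frac{\Phi(T,0)}T+Cs^{-\gamma}\qquad(1\le s\le T).
\]
\end{lem}
\begin{proof}
The function $\Phi$ is uniformly Lipschitz. By dyadic summation it suffices to treat large $T$ and $s\ge T/2$. Let $\ell=T^{1/2}$, $R=T^{1-\gamma}$ and $\eta=(\pi\ell)^{-1}\sech(x/\ell)$. Put $\Psi=\eta*(\Phi-u^2/4)$, with convolution in $x$. Then $|\Psi-\Phi|\lesssim\ell$, and by \eqref{cons} and \eqref{wco},
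\[
\Psi_{xx}\gtrsim\eta*e_0,\qquad\Psi_{tt}\ge-C\ell^{-2}\eta*u^2-\nu\,\eta*|u|^{p+1}.
\]
The function
\[
G(t,x)=\Psi(t,x)-\frac tT\Phi(T,0)-\frac{x^2}R-\frac{Rt(T-t)}{T^2}
\]
is at most $CR$ for $t=0$ and $t=T$. It attains its maximum over $[0,T]\times\R$ at some $(t_1,x_1)$. Suppose $0<t_1<T$. At time $t_1$,
\[
\Psi(x_1+a)+\Psi(x_1-a)-2\Psi(x_1)\le2a^2/R\qquad(a>0).
\]
The lower bound on $\Psi_{xx}$ gives $\int_{|x-x_1|<a}e_0\lesssim a/R$ for all $a\ge\ell$. In particular $u^2\lesssim(\ell+|x-x_1|)/R$. Consequently
\[
2R/T^2\le-\Psi_{tt}(t_1,x_1)\lesssim R^{-1}\big(\ell^{-2}+(\ell/R)^{(p-1)/2}\big).
\]
This is false for small $\gamma$ and large $T$. So $G\le CR$ everywhere, and the claim follows on taking $x=0$.
\end{proof}

\subsection{Radiation from the unstable manifold}

Let $W=W_+$. By Lemma~\ref{convex}, the limit $m_*=\lim_{t\to\infty}\Phi(t,0)/t$ exists for this solution.

\begin{prop}\label{rad}
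For every $p>1$ one has $m_*>0$.
\end{prop}
\begin{proof}
The solution $W$ is bounded. By \eqref{Was} and the weighted energy inequality, $e^{a|x|}\vec W(t)$ is locally bounded in $\HH$ for each $a<1$. Assume $m_*\le0$.

\emph{Step 1: polynomial decay in cones.} We claim that for all $n,b>0$,
\begin{equation}\label{Hn}
\int_x^\infty e_0(t,x')\,dx'\lesssim_{n,b}x^{-n}\qquad\big(t\ge0,\ x\ge b(t+1)\big).
\end{equation}
Since $\Phi(t,0)=\int x_+e(t)-\int x_+e(0)$, Lemma~\ref{convex} gives $\int x_+e\lesssim\LR t^{1-\gamma}$. By \eqref{wco} with $\eta=C+x_+$, the same bound holds for $e_0$. This proves \eqref{Hn} for $n=\gamma$.

Assume \eqref{Hn} for some $n\ge\gamma$ and all $b$, and let $\gamma'=\min(1,\gamma(p-1)/2)$. Fix $b<1/2$ and a convex $g$ that vanishes on $(-\infty,b]$, with $0\ne g''\in C_c^\infty(b,2b)$. For large $R$ put
\[
\tau=t+R,\qquad\xi=x/\tau,\qquad I(t)=\int\tau g(\xi)e\,dx,\qquad\beta=(1-\xi^2)g''(\xi)/\tau.
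\]
By \eqref{cons},
\[
\ddot I=\int\tau^{-1}g''(\xi)(W_x+\xi W_t)^2-\int\beta\LL.
\]
So $P=\dot I-\frac14\int(2\beta WW_t-\beta_tW^2)$ satisfies
\[
\dot P\ge\int\tfrac14(\beta_{tt}-\beta_{xx})W^2-\nu\beta|W|^{p+1}\ge-C\tau^{-1-n-\gamma'}.
\]
Also $P\to0$ as $t\to\infty$, by \eqref{Hn}. Hence $\dot I\le C\tau^{-n-\gamma'}$. As $I(0)\lesssim e^{-bR}$, we get $I(t)\lesssim R^{1-n-\gamma'}$ for $t\le R$. On the support of $g(\xi)$ we have $e\simeq e_0$. Taking $R=x/(6b)$ yields \eqref{Hn} with $n+\gamma'$ and $6b$. The claim follows by induction.

\emph{Step 2: exponential decay in cones.} We show that for every $b>0$ there is $a>0$ with
\begin{equation}\label{Dab}
|W(t,x)|\lesssim e^{-a(|x|-bt)}\qquad(t\ge0).
\end{equation}
Fix a small $b_0$. Let $U=\chi(x-b_0t)W$, where $\chi$ is smooth, $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
\[
G=(\p_t^2-\p_x^2+1)U,\qquad\om(\xi)=\sqrt{1+\xi^2},\qquad Z=U_t-i\om(D)U.
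\]
By Step 1, $\|Z\|_2$ and $\|G\|_2$ decay rapidly in $t$, and $U$ decays rapidly in $(t,x)$. So for bounded Fourier multipliers with $\chi_++\chi_-=1$,
\begin{equation}\label{duh}
Z(t)=\chi_-e^{-it\om}Z(0)+\int_0^t\chi_-e^{-i(t-s)\om}G\,ds-\int_t^\infty\chi_+e^{-i(t-s)\om}G\,ds.
\end{equation}

For large $R$ let $M(b)=\sup\{|U(t,x)|:t\ge0,\ x\ge b(t+R)\}$. Given $2b_0\le b-2\de<b\le3b_0$, define $\xi_0$ by $\om'(\xi_0)=b-\de$ and take
\[
\chi_\pm(\xi)=\sqrt{R/\pi}\int_{\pm(\xi'-\xi_0)>0}e^{-R(\xi-\xi')^2}d\xi'.
\]
For $0\le a\le\frac12$ we have $|\chi_\pm(\xi+ia)|\le e^{Ra^2-R(\xi-\xi_0)_\mp^2}$ and $\Im\om(\xi+ia)=a\om'(\xi)+O(a^2)$. Since $0<\om''\le1$, it follows for $\mp\tau\ge0$ that
\[
\big|(\chi_\pm e^{-i\tau\om})(\xi+ia)\big|\le\exp\big(a(b-\de)\tau+Ca^2(R+|\tau|)^2/R\big).
\]
This bounds $e^{ax}\om^{-1}\chi_\pm e^{-i\tau\om}e^{-ax}$ from $L^2$ to $L^\infty$, up to a constant. Take $\tau=t-s$, and recall $U=-\Im\om^{-1}Z$. The part of a source at time $s$ that lies to the left of $(b-2\de)(s+R)$ contributes to $U(t,x)$, for $x\ge b(t+R)$, at most its $L^2$ norm times
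\[
C\exp\big(-a\de(t+s+2R)+Ca^2(R+|\tau|)^2/R\big)\le Ce^{-c\de^2R}.
\]
Here we chose $a$ to be a small multiple of $\de R/(R+|\tau|)$. To the right of that point, $G=f(U)$ and $Z(0)$ has norm $O(e^{-b_0R})$. With $q=(p+1)/2$ we have $|U|^{p-q}\in L^1_tL^2_x$, so \eqref{duh} gives
\[
M(b)\le Ce^{-c\de^2R}+CM(b-2\de)^q,
\]
with constants independent of $R,b,\de$.

Multiplying $M$ by a constant, we may assume that the last $C$ is $\frac12$. For large $R$, $M(2b_0)\le e^{-1}$. Put $\de_n=C'(q^n/R)^{1/2}$ with $C'$ large. By induction, $M(2b_0+2\sum_{j\le n}\de_j)\le e^{-q^n}$ as long as the argument is at most $3b_0$. This allows $q^n\simeq R$. Hence $M(3b_0)\lesssim e^{-cR}$, which by evenness is \eqref{Dab} with $b=3b_0$.

\emph{Step 3: improving the rate.} Suppose \eqref{Dab} holds with $a,b<1$, and let $a_1=\min(pa,1)$. For $\zeta=\xi+i\sigma$ with $0<\sigma<a_1$, put $Z(t,\zeta)=\widehat W_t-i\om(\zeta)\widehat W$. For every $b'>b$, the function $\widehat{f(W)}(t,\cdot+i\sigma)$ is $O(e^{\sigma b't})$ in $L^2\cap L^\infty$. Therefore
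\[
\lim_{t\to\infty}e^{it\om}Z(t,\zeta)=Z(0,\zeta)+\int_0^\infty e^{it\om}\widehat{f(W)}(t,\zeta)\,dt
\]
is analytic on $\{0<\sigma<a_1,\ \Im\om>b\sigma\}$. This set is connected, since for $\zeta=\sinh(\alpha+i\theta)$ one has $\sigma=\cosh\alpha\sin\theta$ and $\Im\om=\sigma\tanh\alpha$.

If $\sigma<a$, then $\widehat W$ and $\widehat W_{tt}$, and so $Z$, are $O(e^{\sigma b't})$. The limit thus vanishes for such $\sigma$, and hence everywhere on the set. Now fix $\sigma<a_1$ and $b''>b'$. Integrate $Z_t=-i\om Z+\widehat{f(W)}$ from $t=\infty$ where $\Im\om\ge b''\sigma$, and from $t=0$ elsewhere. We find $\|Z(t,\cdot+i\sigma)\|_2\lesssim e^{\sigma b''t}$. As $W$ is real, $\widehat W_t+i\om\widehat W=\overline{Z(t,-\bar\zeta)}$ obeys the same bound. So \eqref{Dab} holds with $\sigma$ and $b''$. After finitely many repetitions, \eqref{Dab} holds for any given $a<1$ and $b>0$.

\emph{Step 4: a pole.} For $0<\Re s<k$ let $\varkappa=\sqrt{1+s^2}$ and
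\[
A(s)=\iint_{\R^2}e^{\varkappa x-st}\big(f(W)-f(Q)\big)\,dx\,dt.
\]
We have $0<\Re\varkappa<\frac{p+1}2<p$. By \eqref{Was} and Step 3, $A$ is analytic in this strip. On the nonempty open subset where $\Re\varkappa<1$, we may integrate by parts in $f(W)-f(Q)=(\p_t^2-\p_x^2+1)(W-Q)$, and we find $A=0$. So $A\equiv0$. But \eqref{Was} gives
\[
\lim_{s\uparrow k}(k-s)A(s)=-\int e^{(p+1)x/2}V\rho\,dx<0.\qedhere
\]
\end{proof}

\subsection{The one-pass theorem}

\begin{thm}\label{onepass}
There is $\de_1\in(0,\de_0)$ with the following property. Suppose that $E\le E_*+\de_1$ and $d(t_1)\le\de_1$, and that $t_2>t_1$ is the first time at which $d=\de_0$. Then $d(t)>\de_1$ for all $t\ge t_2$ in the lifespan. If $N(u(t_2))>N_*$, then $u$ blows up. Otherwise $N<N_*$ on $[t_2,\infty)$, and for some $y$ and both signs,
\begin{equation}\label{two}
\int_{\pm(x-y)>\de_1(t-t_2)}e_0(t)\,dx\ge\de_1\qquad(t\ge t_2+1/\de_1).
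\end{equation}
\end{thm}
\begin{proof}
Take counterexamples $u_n$ with $\de_1=1/n$. By Lemma~\ref{exit} we may assume that $t_2=t_0<0$, and that $\vec u_n\to\vec W_\pm$ on compact parts of the lifespan of $W_\pm$. On such intervals $d(\vec W_\pm)$ is bounded below.

In the case of $W_-$, choose a time at which $B$ exceeds $1+\sup_{d\le1}|B|$. The same holds for $u_n$ with large $n$, and $B$ increases afterward. So $u_n$ blows up with $d$ bounded below uniformly in $n$, a contradiction.

In the case of $W_+$, let $[0,T_n)$ be the maximal interval on which $N(u_n)<N_*$. Then $T_n\to\infty$. Fix a large $s$. Proposition~\ref{rad} and Lemma~\ref{convex} give, for large $n$,
\[
\Phi_n(t,0)\ge m_*t/2\qquad(s\le t<T_n).
\]
The data $\vec u_n(0)$ are uniformly small near $x=+\infty$. By finite speed of propagation and the energy bound for small data, $\int_{2t}^\infty e_0(t')$ is small for $0\le t'\le t$, if $s$ is large. Integrating $\nabla\Phi_n$ from $(0,0)$ to $(0,2t)$ and then to $(t,2t)$, we get $\Phi_n(t,2t)\le m_*t/4$. Thus
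\[
\int_0^{2t}\!\int_x^\infty e_0(t,x')\,dx'dx\ge m_*t/4.
\]
So $\int_{x>ct}e_0(t)\ge c$, with $c>0$ independent of $n$ and $s$. Reflection gives the same bound on $x<-ct$. A translate of $Q$ is small on one of these two half-lines, so $d(\vec u_n)\gtrsim\sqrt c$ on $[s,T_n)$. By Lemma~\ref{var}, $T_n=\infty$. Thus $u_n$ satisfies all the conclusions for large $n$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Let $\kappa=\kappa(\de_1)$ and $\e_*\ll\min(\kappa,\de_1)$. Suppose first that $d>\de_1$ on a final part of the lifespan. By Lemma~\ref{var}, either $N\le N_*-\kappa$ there, which is (C), or $N\ge N_*+\kappa$ there. In the second case $\ddot h\gtrsim\kappa$ by \eqref{hdd}, and Lemma~\ref{blow} gives (B). If instead $d\le\de_1$ at times approaching the end of the lifespan, then eventually $d<\de_0$ by Theorem~\ref{onepass}, and \eqref{dich} gives (T). The three cases are exclusive because $\e_*\ll\kappa$.

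Openness of (B) is in Lemma~\ref{blow}. Let $u$ be confined, and choose $T$ with $d>\de_1$ and $N<N_*$ on $[T,\infty)$. Suppose that $\vec u_n(T)\to\vec u(T)$ and that no $u_n$ is confined. Then there is a first time $t_n>T$ with $d(\vec u_n(t_n))=\de_1$, and $t_n\to\infty$. Going backward from $t_n$, the distance reaches $\de_0$ within a bounded time, by \eqref{dich}. The time reversal of \eqref{two} now contradicts the convergence of $\vec u_n(T)$. So (C) is open.

Finally, take the even data $\vec Q+aY_++bY_-$ with $|a|,|b|\le\eta\ll\e$. If $|a|\ge|b|$ and $a\ne0$, then $\e_u\lesssim|a|$. By \eqref{ode}, the inequality $|\la_+|\ge\max(|a|,|\la_-|)$ persists, and $\la_+$ grows exponentially with the sign of $a$ until $d=\de_0$. For small $\eta$, Lemma~\ref{exit} and Theorem~\ref{onepass} give (B) if $a>0$ and (C) if $a<0$. In negative time $b$ plays the role of $a$. So the corners of the square realize four combinations. By openness and connectedness, each side contains data that are trapped in exactly one direction, and these give four more. The ninth is realized by $Q$.\qed

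\subsection{Scattering of confined solutions}

We prove Theorem~\ref{T2}(i), so $p\ge5$. All solutions considered here are uniformly bounded. For $p>5$ we modify $f$ for large $|u|$ so that $|f'(u)|\lesssim u^4$.

We use the following standard consequences of the Strichartz estimates, cf.~\cite[\S\S2--3]{IIO}. Free waves lie in $L^6(\R^2)$, and the retarded inverse $\mathcal R$ of $\p_t^2-\p_x^2+1$ maps $L^{6/5}$ to $L^6$. Small solutions satisfy $\|u\|_6\lesssim\|\vec u(0)\|$. Every free wave is the asymptote of a solution near $t=\pm\infty$. A solution bounded in $\HH$ scatters if it lies in $L^6_+:=L^6(\{t>0\})$. Lastly, if $v$ is the free wave with the data of $u$, there is $\eta(M)>0$ such that
\begin{equation}\label{pert}
\|\tilde u\|_{L^6_+}\le M,\quad\|\tilde u-v-\mathcal R(1_{t>0}f(\tilde u))\|_{L^6_+}\le\eta(M)\ \Longrightarrow\ \|u\|_{L^6_+}\le M+1.
\end{equation}

We also use the linear profile decomposition \cite[Theorem 5.1]{IIO}, written in space-time form. After extraction, a bounded sequence of free waves splits as $v_n=\sum_{j\le J}v_n^j+r_n^J$, with
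\[
\|\vec v_n\|^2=\sum_{j\le J}\|\vec v_n^j\|^2+\|\vec r_n^J\|^2+o(1),\qquad\lim_J\limsup_n\|r_n^J\|_6=0.
\]
Each profile $v_n^j$ has one of two forms:
\begin{itemize}
\item[(a)] $v(t-t_n,x-x_n)$, with $v$ a fixed free wave, and $t_n\equiv0$ or $t_n\to\pm\infty$;
\item[(b)] $(\Re e^{-it\om(D)}\phi_n)\circ\Lambda_n$, with $\phi_n=\la_n^{-1/2}(P_{\le\la_n^\theta}\phi)(\cdot/\la_n)$. Here $\phi\in L^2$, $\la_n\to\infty$, $\theta>0$ is small, and $\Lambda_n$ is a translation composed with a boost of bounded rapidity.
\end{itemize}
Let $A_n^j$ be the translation in case (a), and $\Lambda_n$ followed by $(t,x)\mapsto(t/\la_n^2,x/\la_n)$ in case (b). The parameters are orthogonal: for $i\ne j$, $A_n^i(A_n^j)^{-1}$ leaves every compact subset of the affine group.

\begin{lem}\label{nls}
Let $v_n$ be a profile of type {\rm(b)} with $\lim\|\vec v_n\|^2\le2E_*$. Put $\mathcal G_\la w=e^{-it}\la^{-1/2}w(t/\la^2,x/\la)$. After extraction there is $w\in L^6$ such that $U_n=(\Re\mathcal G_{\la_n}w)\circ\Lambda_n$ satisfies
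\begin{equation}\label{nlp}
U_n-v_n-\mathcal R(1_{t>0}f(U_n))\to0\quad\text{in }L^6_+.
\end{equation}
For small profiles, $\|w\|_6\lesssim\lim\|\vec v_n\|$.
\end{lem}
\begin{proof}
Let $S(\tau)=e^{i\tau\p_x^2/2}$ and $\mathcal R_Sg=\frac i2\int_{-\infty}^\tau S(\tau-s)g(s)\,ds$. By \cite[\S2.3]{IIO}, $e^{-it\om}\phi_n-\mathcal G_{\la_n}S\phi\to0$ in $L^6$. For $g\in L^{6/5}$ let $g_\la=\la^{-5/2}g(t/\la^2,x/\la)$. We claim that in $L^6$, as $\la\to\infty$,
\begin{equation}\label{lim}
\mathcal R(e^{-it}g_\la)-\mathcal G_\la\mathcal R_Sg\to0,\qquad\mathcal R(e^{-ilt}g_\la)\to0\quad(l=3,5).
\end{equation}
By density we may take $\widehat g\in C_c^\infty(\R^2)$. Write $\om^{-1}\sin t\om=\frac i{2\om}(e^{-it\om}-e^{it\om})$. The first half, acting on $e^{-it}g_\la$, is handled by the homogeneous limit and Minkowski's inequality. In all other terms the space-time multiplier is bounded on the Fourier support, and the Hausdorff--Young inequality gives $O(\la^{-2})$. This proves \eqref{lim}.

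The operator $\mathcal R$ commutes with $\Lambda_n$. After extraction, the half-planes $A_n\{t>0\}$ converge to $\{\tau>\tau_0\}$ with $\tau_0\in[-\infty,\infty]$. If $p>5$, take $w=S\phi$. Then $f(U_n)\to0$ in $L^{6/5}$ by dominated convergence.

If $p=5$, solve $w=S\phi+\frac58\mathcal R_S(1_{\tau>\tau_0}|w|^4w)$. By Dodson's theorem \cite{Dod}, the solutions of $2iw_\tau+w_{xx}+\frac58|w|^4w=0$ with mass below $\sqrt{8/5}\,\|Q\|_2^2$ are global and lie in $L^6$. Boosts preserve the $H^{1/2}$ norm of $\phi_n$, so $\|\phi\|_2^2\le\lim\|\vec v_n\|^2\le2E_*=\|Q\|_2^2$, and the theorem applies. The first harmonic of $\cos^5$ is $\frac58\cos$, so \eqref{lim} gives \eqref{nlp}.
\end{proof}

Let $E_c\in(0,E_*]$ be the largest number such that all solutions with $E<E_c$ and $N<N_*$ lie in $L^6(\R^2)$. Suppose that $E_c<E_*$, or that Theorem~\ref{T2}(i) fails for every $\e_*$. In either case there are $\kappa'>0$ and solutions $u_n$ on $[0,\infty)$ with $E(\vec u_n)\to E_c$, $N(u_n)\le N_*-\kappa'$ and $u_n\notin L^6_+$. Translating in time, we may assume that they are defined on $[-T_n,\infty)$, with $L^6$ norm at least $n$ on $[-T_n,0]$.

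\emph{Compactness.} We show that $\vec u_n(0)$ is precompact modulo translations. Decompose the corresponding free waves. Profiles of type (b), and those with $|t_n|\to\infty$, tend to zero in $L^\infty$ at $t=0$. The other profiles separate in space. The remainder is small in $L^\infty$, since it is small in $L^6$ and uniformly H\"older continuous. So $N$ decouples, and $E_c$ is the sum of the positive limiting energies of the profiles and of $\lim_J\lim_n\frac12\|\vec r_n^J\|^2$.

Suppose that each profile of type (a) has energy below $E_c$ or has $t_n\to-\infty$. To such a profile we attach the translate of the solution that matches $v$ at time $-\lim t_n$. With Lemma~\ref{nls}, this gives for every $j$ a function $U_n^j$ that satisfies \eqref{nlp}. On $\{t>0\}$ we have $|U_n^j|\le|\det A_n^j|^{1/6}w^j\circ A_n^j$, where $\sum\|w^j\|_6^2<\infty$. Orthogonality gives $U_n^iU_n^j\to0$ in $L^3$ for $i\neq j$. Hence $\tilde u=\sum_{j\le J}U_n^j+r_n^J$ is bounded in $L^6_+$ as $n\to\infty$, uniformly in $J$, and $f(\tilde u)-\sum_jf(U_n^j)\to0$ in $L^{6/5}$ as $n\to\infty$ and then $J\to\infty$. By \eqref{pert}, $u_n\in L^6_+$, a contradiction.

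So there is one profile, of type (a), and the remainder tends to zero in $\HH$. If $t_n\to+\infty$, the $L^6$ norm of $u_n$ in the past would be small. Thus $t_n\equiv0$, which is the claim.

The same argument applies to $\vec u_n(s_n)$ for any $s_n\ge0$. A limit of translates of $u_n$ is therefore a global solution $u$ with $E=E_c$ and $N\le N_*-\kappa'$, such that $\{\vec u(t,\cdot+x(t))\}_{t\ge0}$ is precompact for some continuous $x(t)$. Its momentum $\LR{u_t,u_x}$ vanishes. Otherwise a small boost would be a global solution of energy below $E_c$, see \cite[\S3]{NS2}. That solution would have $N<N_*$ by \eqref{hdd} and Lemma~\ref{blow}. So $u$ would lie in $L^6$, contrary to precompactness.

\emph{Rigidity.} Let $K(\phi)=\|\phi'\|_2^2-\nu N(\phi)$. Suppose that $\phi\ne0$ and $K(\phi)\le0$. Denote by $a,b,n$ the ratios of $\|\phi'\|_2^2$, $\|\phi\|_2^2$, $N(\phi)$ to their values at $Q$, so that $\theta:=a/n\le1$. The sharp Gagliardo--Nirenberg inequality \cite{Wei} reads $n^4\le a^{p-1}b^{p+3}$. By the inequality of the means,
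\[
(p-5)a+(p+3)b\ge2(p-1)\theta^{-2/(p-1)}\ge2(p-1)+4(1-\theta).
\]
Hence
\[
2(p-1)E(\phi,0)/E_*=(p-1)a+(p+3)b-4n\ge2(p-1)+4(1-\theta)(1-n).
\]
So if $E\le E_*$ and $N<N_*$, then $K(u)\ge0$, and $K(u)=0$ forces $u=0$ or $u_t=0$.

Take $\psi\in C_c^\infty$ with $\psi(x)=x$ on $[-2,2]$, and let $\psi_R=R\psi(\cdot/R)$. Given $\eta>0$, choose $R$ large. While $|x(t)|\le R$, precompactness, \eqref{cons} and the vanishing of the momentum give
\begin{gather*}
\int\psi_Re=E_c\,x(t)+O(\eta R),\qquad\frac d{dt}\int\psi_Re=O(\eta),\\
\frac d{dt}\int\big(\psi_Ru_x+\tfrac12\psi_R'u\big)u_t=-K(u)+O(\eta).
\end{gather*}
By the first line, $|x(t)|\le R$ up to a time $T\simeq R/\eta$. By the second, $T^{-1}\int_0^TK\,dt\lesssim\eta$. So a limit of translates of $u$ has $K=0$ on a unit time interval. It is then a nonzero static solution, whence $N=N_*$. This contradiction proves Theorem~\ref{T2}(i).\qed

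\section{Perturbation theory near moving solitons}

From now on $p>3$. Then $L$ has no eigenvalues besides $-k^2$ and $0$, and $L\phi=\phi$ has no nonzero bounded solution, see \cite[\S3]{KNS}.

\subsection{Modulation}

Let $\Omega(\vec a,\vec b)=\int a_1b_2-a_2b_1$. A solution close to the translates of $\vec Q$ can be written as
\[
\vec u=\vec Q_{c(t)}(z)+\vec v,\qquad z=x-y(t),\qquad\Omega(\vec v,\p_z\vec Q_c)=\Omega(\vec v,\p_c\vec Q_c)=0,
\]
with $c,y\in C^1$. We write $\vec v=(w,v_2)$, $V_c=pQ_c^{p-1}$ and
\[
\mathcal A\vec v=(v_2,\ w_{xx}-w+V_c(z)w),\qquad\|\vec v\|_\loc^2=\int e^{-|z|/4}(w^2+w_x^2+v_2^2)\,dx.
\]
With $\mathcal N=f(Q_c+w)-f(Q_c)-V_cw$, the equation becomes
\[
\p_t\vec v=\mathcal A\vec v+(0,\mathcal N)+(\dot y-c)\p_z\vec Q_c-\dot c\,\p_c\vec Q_c.
\]
The operator $\mathcal A+c\p_z$ is skew for $\Omega$, annihilates $\p_z\vec Q_c$, and maps $\p_c\vec Q_c$ to $-\p_z\vec Q_c$. So the linear terms drop out when the orthogonality conditions are differentiated. If $|c|+\|\vec v\|\le\de\ll1$, we obtain
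\begin{equation}\label{mod}
|\dot c|+|\dot y-c|\lesssim\|\vec v\|_\loc^2,\qquad\dot c=-\frac1{2E_*}\int V'(z)w^2dx+O(\de\|\vec v\|_\loc^2).
\end{equation}
Since $f\in C^3$, we have $|\mathcal N-f(w)|\lesssim Q_cw^2$. Thus
\begin{equation}\label{veq}
\p_t\vec v=\mathcal A\vec v+(0,f(w))+\vec G,
\end{equation}
and
\begin{equation}\label{Gb}
\|\vec G\|\lesssim\|\vec v\|_\loc^2,\qquad|\LR{w,Q'(z)}|\lesssim|c|\,\|\vec v\|_\loc.
\end{equation}

\subsection{Local decay}

\begin{prop}\label{LD}
There is $\de>0$ with the following property. Let $c,y$ be any $C^1$ functions on a compact interval $I$ with $|c|+|\dot y|\le\de$ and $\int_I|\dot c|+|\dot y-c|\le1$. Let $\vec v$ solve \eqref{veq} on $I$ with any $\vec G$, and suppose $\|\vec v\|\le\de$. Then
\[
\Big(\int_I\|\vec v\|_\loc^2dt\Big)^{1/2}\lesssim X:=\|\vec v\|_{L^\infty_t\HH}+\|\vec G\|_{L^1_t\HH}+\|\LR{w,Q'(z)}\|_{L^2_t}.
\]
\end{prop}

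We first prove a stationary estimate.

\begin{lem}\label{res}
Let $R,\eta>0$, and let $A$ be sufficiently large. For all $\om\in\R$,
\begin{multline*}
\|\phi_1\|_{L^2(-R,R)}\le\eta\|\phi_1'\|_2+A|\LR{\phi_1,Q'}|\\
+A\LR\om^{-1}\big(\|i\om\phi_1-\phi_2\|_{H^{-1}}+\|i\om\phi_2+L\phi_1\|_{H^{-1}}\big),
\end{multline*}
where the norms and the pairing on the right are taken on $(-A,A)$.
\end{lem}
\begin{proof}
Take counterexamples with $A\to\infty$ and left side $1$. A subsequence of the $\phi_1$ converges locally uniformly to some $\phi\ne0$ with $\phi'\in L^2(\R)$ and $\phi\perp Q'$. If $|\om|\to\infty$, then first $\phi_2$ and then $\phi_1$ tend to zero in $H^{-1}_\loc$, which is impossible. So $L\phi=\om^2\phi$ for some real $\om$. The condition $\phi'\in L^2$ excludes $\om^2>1$. It makes $\phi$ bounded if $\om^2=1$, and an eigenfunction if $\om^2<1$. Hence $\phi$ is a multiple of $Q'$, a contradiction.
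\end{proof}

\begin{proof}[Proof of Proposition~\ref{LD}]
We choose $A\ge16$ large, and then $\de$ small. Put
\[
\zeta=(\cosh z)^{-1/A},\quad\sigma=1-c^2,\quad Dw=w_x+cv_2,\quad Y=\zeta Dw+\sigma\zeta'w.
\]
Double integrals and $L^2$ norms are over $I\times\R$. The sign $\equiv$ means equality up to $O_A(X^2)$. Such errors include the boundary terms in $t$, and all terms containing $\vec G$, $\dot c$ or $\dot y-c$. Other constants are independent of $A$ unless indicated.

Let $q\ge2$, and let $a(z)$ be bounded with bounded derivative. Differentiating $c\int a|w|^q$ and $\int awv_2$ in time gives
\begin{align}
\iint qa|w|^{q-2}wDw&\equiv-\iint\sigma a'|w|^q,\label{i1}\\
\iint av_2^2&\equiv\iint a\big(w_x^2+w^2-|w|^{p+1}-V_cw^2\big)+a'wDw.\label{i2}
\end{align}
Let $\varphi=\int_0^z\zeta^2$, and form $e,\LL$ from $(w,v_2)$. Differentiating $\int\varphi(v_2w_x+ce)$ gives, as in \eqref{cons},
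\[
\iint\zeta^2\big((Dw)^2-\sigma\LL\big)\equiv\iint\varphi V_cwDw.
\]
Eliminate $\LL$ by \eqref{i2} with the weight $\sigma\zeta^2/2$, complete the square, and apply \eqref{i1} to the remaining term $\sigma\zeta\zeta'wDw$. Since $(\log\zeta)''=-A^{-1}\sech^2z$, the result is
\begin{equation}\label{vir}
\|Y\|_2^2\equiv\iint\frac{\sigma^2\zeta^2w^2}{2A\cosh^2z}+\sigma\nu\zeta^2|w|^{p+1}+V_cw\big(\varphi Dw+\tfrac\sigma2\zeta^2w\big).
\end{equation}

Let $P=\iint\zeta^2|w|^{p+1}$. Use \eqref{i1} with $q=p+1$ and $a=\zeta^2\tanh z$, and note that $(\zeta^{1-p}\tanh z)'\ge\zeta^{1-p}/A$. This gives
\[
P\lesssim A\iint\zeta|w|^p|Y|+O_A(X^2)\lesssim A\de^{(p-1)/2}P^{1/2}\|Y\|_2+O_A(X^2).
\]
So $P$ can be absorbed in \eqref{vir}. As $|\varphi|\le|z|$, we conclude $\|Y\|_2\lesssim\|e^{-|z|/2}w\|_2+C_AX$.

Let $\ell_R=\|w\|_{L^2(|z|<R)}$. From \eqref{i1} with $q=2$ and $a=\zeta^2z/(1+z^2)$ we get the Hardy inequality $\|\LR z^{-1}\zeta w\|_2\lesssim\|Y\|_2+\ell_2+C_AX$. So for some $R$ independent of $A$,
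\[
\|Y\|_2+\|\LR z^{-1}\zeta w\|_2+\|Dw\|_{L^2(|z|<A)}\le C\ell_R+C_AX.
\]
Next use \eqref{i2} with $a=\zeta^4$, and $w_x=Dw-cv_2$. This yields
\begin{equation}\label{far}
\iint\zeta^4(w^2+w_x^2+v_2^2)\le C_A(\ell_R+X)^2,\qquad\|w_x\|_{L^2(|z|<A)}\le C\ell_R+C_AX.
\end{equation}

In the variables $(t,z)$, equation \eqref{veq} reads
\[
\p_tw-v_2=\dot yw_z+G_1,\qquad\p_tv_2+Lw=\dot y\p_zv_2+(V_c-V)w+f(w)+G_2.
\]
Extend $\vec v$ by zero outside $I$. Finite measures in $t$ belong to $H^{-1}_t$. So by \eqref{far}, both left sides have norm at most $C_A(X+\de\ell_R)$ in $H^{-1}_tH^{-1}_z(-A,A)$. Apply Lemma~\ref{res} to the Fourier transform of $\vec v$ in $t$, and take the $L^2$ norm in $\om$:
\[
\ell_R\le\big(C\eta+CAe^{-A/4}+C_A\de\big)\ell_R+C_AX.
\]
The middle term accounts for the part of $\LR{w,Q'}$ in $|z|>A$. Choosing $\eta$, $A$, $\de$ in this order gives $\ell_R\lesssim X$, and \eqref{far} concludes the proof.
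\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}{\rm(ii)} and {\rm(iii)}]
Let $u$ be trapped from time $T$ on, and let $\Lambda^2=\int_T^{T'}\|\vec v\|_\loc^2dt$. As long as $\Lambda$ is small, \eqref{mod}, \eqref{Gb} and Proposition~\ref{LD} give $\Lambda\lesssim\e+\e\Lambda+\Lambda^2$. So $\Lambda\lesssim\e$ for all $T'$. The function $\|\vec v\|_\loc^2$ has bounded derivative, hence tends to zero. By \eqref{mod}, $c$ converges and $\dot y-c\to0$. This proves (ii).

If $u$ is even, then $c=y=0$, and $w_{tt}+Lw-f(w)$ is $O(\e^2)$ in $L^1_tL^2_x$. The $\rho$-component of $\vec v$ is $O(\e)$ in $L^2_t\cap L^\infty_t$ and tends to zero. For $p\ge5$, the $L^p_tL^{2p}_x$ norm of the continuous component is bounded by the norm of its data and the $L^1_tL^2_x$ norm of the source \cite[Corollary 3.7]{KNS}. A bootstrap gives $f(w)\in L^1_tL^2_x$, and (iii) follows from the completeness of the wave operators of $L$. This is also the content of \cite[Proposition 3.1]{KNS}.
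\end{proof}

\subsection{The cloud}

For the rest of the paper $p>5$. For a small $\iota>0$, let $t^{a+}$ stand for $t^{a+C\iota}$ with $C=C(p)$. Put
\[
\la=t^{1/2-\iota},\qquad c_0(t)=-\tfrac12\int_t^\infty\la^{-3},\qquad\DD=\p_t-c_0\p_z.
\]
Thus $|c_0|\lesssim t^{-1/2+}$. The next lemma gives a wave that is carried along by a soliton of velocity $c_0(t)$.

\begin{lem}\label{cloud}
There are arbitrarily small $\iota$ for which the following holds. For every $m>0$ there is a real function $b(t,z)$ such that, with $\vec b=(b,\DD b)$ and as $t\to\infty$,
\begin{gather*}
\|\DD^2b+Lb-f(b)\|_2\lesssim t^{-3/2+},\qquad\|\vec b\|\to m,\qquad\|\p_z\vec b\|\lesssim t^{-1/2+},\\
\|b\|_\infty\lesssim t^{-1/4+},\qquad\|\vec b\|_\loc\lesssim t^{-3/4+},\qquad|\LR{b,Q'}|\lesssim t^{-5/4+}.
\end{gather*}
\end{lem}
\begin{proof}
Let $\kappa_p\cos\theta$ be the first harmonic of $f(\cos\theta)$. We first solve approximately
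\begin{equation}\label{sch}
2iB_t+B_{zz}-\la^{-3}zB+VB+\kappa_p|B|^{p-1}B=0.
\end{equation}

\emph{Outer part.} Drop $V$, and work on $z>0$ with a Dirichlet condition. Let $-\mu_0$ be the first zero of the Airy function. Let $\phi_0(\xi)$, $\xi>0$, be the positive multiple of $\mathrm{Ai}(\xi-\mu_0)$ with $L^2$ norm $m$. Set $\xi=z/\la$ and $s=t^{2\iota}/(2\iota)$, so that $\dot s=\la^{-2}$, and substitute
\[
B_+=\la^{-1/2}e^{i\dot\la z^2/(2\la)-i\mu_0s/2}\phi_0(\xi)h(s,\xi).
\]
The equation becomes
\[
2ih_s+\phi_0^{-2}(\phi_0^2h_\xi)_\xi=\la^3\ddot\la\,\xi^2h-\kappa_p\la^{-(p-5)/2}\phi_0^{p-1}|h|^{p-1}h.
\]
Here $\la^3\ddot\la$ is a constant multiple of $s^{-2}$, and $\la^{-(p-5)/2}$ is one of $s^{-q}$, with $q=(p-5)(1-2\iota)/(8\iota)$. Choose $\iota$ so that $q\ge2$ is an integer, and put $h=1+\sum_{j=1}^Ms^{-j}h_j(\xi)$. At order $s^{-j}$ we need
\[
(\phi_0^2h_j')'=\phi_0^2\big(2i(j-1)h_{j-1}+F_j\big),
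\]
where $F_1=0$ and $F_j$ is determined by $h_1,\dots,h_{j-2}$. For $j\ge2$, add a constant to $h_{j-1}$ so that the right side has integral zero. Integration then gives $h_j\in C^2[0,\infty)$ with $h_j'(0)=0$ and with $h_j,h_j',h_j''$ polynomially bounded. For large $M$, the error of $B_+$ is $O(t^{-2})$ in $L^2$. Moreover $B_+=\beta(t)z+O(t^{-7/4+}z^3)$, with $|\beta|\lesssim t^{-3/4+}$.

\emph{Inner part.} Since $L$ has no threshold resonance, there is a solution of $H''+VH=0$ that is bounded at $-\infty$ and has $H'\to1$ at $+\infty$. The function $H-z_+$ is bounded, its derivative decays exponentially, and $\LR{H,Q'}=0$. With $\chi\in C_c^\infty$ equal to $1$ near $0$, let
\[
B=1_{z>0}B_++\beta\chi(z/\la)(H-z_+).
\]
The two jumps of $B_z$ at $0$ cancel, so $B\in H^2$. The added term is $O(t^{-1/2+})$ in $L^2$. It gains a factor $t^{-1+}$ under $\p_t$, under multiplication by $\la^{-3}z$ or by $|B|^{p-1}$, and when two derivatives fall on the cutoff. The term with one derivative on the cutoff is exponentially small. The only other error is $V(1_{z>0}B_+-\beta\chi z_+)=O(t^{-7/4+})$. So \eqref{sch} holds up to $O(t^{-3/2+})$ in $L^2$.

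\emph{Return to \eqref{KG}.} Let $\mathcal B=e^{i(c_0z+\vartheta)}B$ with $\dot\vartheta=c_0^2/2$, and let $Z=e^{-it}\mathcal B$. The explicit formulas give
\[
\|\mathcal B\|_\infty\lesssim t^{-\frac14+},\quad\|\mathcal B_z\|_{H^1}\lesssim t^{-\frac12+},\quad\|\DD\mathcal B\|_{H^1}\lesssim t^{-1+},\quad\|\DD^2\mathcal B\|_2\lesssim t^{-\frac32+}.
\]
Since $2\dot c_0=\la^{-3}$, equation \eqref{sch} yields $(\DD^2+L)Z=\kappa_p|Z|^{p-1}Z+O(t^{-3/2+})$ in $L^2$. Let $\Gamma(re^{i\theta})=r^p\Gamma_0(\theta)$, where $\Gamma_0$ is a real periodic solution of $\Gamma_0''+\Gamma_0=f(\cos\theta)-\kappa_p\cos\theta$. Then $\Gamma\in C^2$, and by the bounds above,
\[
(\DD^2+L)\Gamma(Z)=f(\Re Z)-\kappa_p|Z|^{p-1}\Re Z+O(t^{-3/2+})\quad\text{in }L^2.
\]
So $b=\Re Z+\Gamma(Z)$ has the first four properties. The last two follow from $\mathcal B=e^{i\vartheta}\beta H+O(t^{-5/4+}\LR z^3)$, the corresponding bounds on derivatives, and $\LR{H,Q'}=0$.
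\end{proof}

\subsection{The pulses}

\begin{lem}\label{pulse}
There is a real solution $\psi\perp Q'$ of $\psi_{tt}+L\psi=0$ that is bounded in $\HH$, scatters to a free wave, and satisfies
\[
-\frac1{2E_*}\iint V'\psi^2\,dx\,dt=1.
\]
The function $\psi$ and its derivatives are $O(\LR t^{-1/2})$. For some $b_0>0$, they decay faster than any power of $t$ on $|x|\le b_0|t|$.
\end{lem}
\begin{proof}
Let $\xi>0$ and $\om^2=1+\xi^2$. Let $g(x,\om)$ solve $Lg=\om^2g$ with $g\sim e^{i\xi x}$ at $+\infty$. At $-\infty$ we have $g\sim Ae^{i\xi x}+Be^{-i\xi x}$ with $|A|^2-|B|^2=1$. As the threshold is not resonant, $|A|\to\infty$ as $\xi\to0$, so $B\ne0$ for small $\xi$. From $(|g'|^2+(\xi^2+V)|g|^2)'=V'|g|^2$ we get $\int V'|g|^2=-4\xi^2|B|^2$.

Take $\psi=\Re\int e^{-it\om}a(\om)g(x,\om)\,d\om$, with $a\in C_c^\infty(1,\infty)$ supported where $B\ne0$. Then $\int\psi^2dt=\pi\int|a|^2|g|^2d\om$, so $a$ can be normalized as required. The decay follows by stationary and nonstationary phase. It gives $V\psi\in L^1_tL^2_x$, and hence scattering.
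\end{proof}

By \eqref{mod}, a small pulse $\sqrt\alpha\,\psi(t,\pm x)$ changes the velocity of the soliton by about $\pm\alpha$. We use such pulses to keep $c$ close to $c_0$.

\subsection{Proof of Theorem~\ref{T3}}

Fix $\iota$ and $m$ small, then $K$ large, then an integer $j_0$ large. Let $s_j=j^3$ and $I_j=[s_j,s_{j+1}]$, and let $t_j$ be the midpoint of $I_j$. For $n>j_0$ we construct a solution on $[T_0,T_n]=[s_{j_0},s_n]$. The symbol $o(\cdot)$ refers to $j_0\to\infty$, uniformly in $n$ and $t$.

\emph{Step 1: parameters.} Let $\mathcal C$ be the compact convex set of all $(\theta,(\alpha_j,y_j)_{j_0\le j<n})$ with
\[
|\theta|\le1,\qquad|y_j|\le T_n,\qquad\sum s_j^{0.45}|\alpha_j|\le1.
\]
Put $a_j=|\alpha_j|^{1/2}$, $\psi_j=\psi(t-t_j,(\sign\alpha_j)(x-y_j))$ and $\Psi=\sum a_j\psi_j$. By the Cauchy--Schwarz inequality, and since $|I_j|\simeq s_j^{2/3}$,
\begin{equation}\label{Psi}
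\sum_{t_j>t/2}a_j\lesssim t^{-7/120},\qquad\|\Psi(t)\|_\infty^2+\|\vec\Psi(t)\|_\loc^2\lesssim t^{-0.45}.
\end{equation}
Solve \eqref{KG} backward from
\[
\vec u(T_n)=\vec Q_{c_0(T_n)}+\vec b(T_n)+\vec\Psi(T_n)+\tfrac32\theta T_n^{-1/4}Y_-.
\]
Decompose $u$ as in Section 3.1, and set
\[
\vec r=(r,r_2)=\vec v-\vec b(t,z)-\vec\Psi,\qquad\la_\pm(t)=\la_\pm\big(\vec r(t,\cdot+y(t))\big).
\]
Let $\Theta(t)$ be the maximum over $\tau\in[t,T_n]$ of the three quantities
\begin{equation}\label{boot}
\tau^{\frac14}|\la_-(\tau)|,\qquad\frac{\tau^{\frac14}}K\Big(\|\vec r(\tau)\|+\Big(\int_\tau^{T_n}\|\vec r\|_\loc^2\Big)^{\frac12}\Big),\qquad\tau^{0.4}|c(\tau)|.
\end{equation}
While $\Theta\le4$ we have $|c|+\|\vec v\|\lesssim m$, so the solution and its decomposition persist. Once $\Theta\geq4$ we stop, and set $\Theta=4$ at all earlier times.

\emph{Step 2: a fixed point.} Let $\chi$ be continuous with $0\le\chi\le1$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Put
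\[
\bar y(t)=y(T_n)-\int_t^{T_n}\chi(\Theta)\dot y,\qquad d_j=\chi(\Theta(s_j))\,(c-c_0)(s_j).
\]
By \eqref{mod} and \eqref{Psi}, $|\dot{\bar y}|\le4t^{-0.4}$. Define new parameters by
\[
y_j'=\bar y(t_j),\qquad\alpha_j'=\chi\Big(3\sum_{l\ge j}s_l^{0.45}|d_{l+1}|\Big)d_{j+1},
\]
and let $\theta'$ be the point of $[-1,1]$ nearest to $\theta-S$, where
\[
S=\int_{T_0}^{T_n}(\Theta-1)_+(2-\Theta)_+\,\la_-\,dt.
\]
This is a continuous map of $\mathcal C$ into itself. Take a fixed point, by Brouwer's theorem.

At the fixed point, $|\bar y(t)-y_j|\lesssim t^{-0.4}|t-t_j|$. In particular, the pulses are negligible near the soliton at time $T_n$. The other perturbations in $\vec u(T_n)$ satisfy the orthogonality conditions up to $O(T_n^{-3/4+})$. Hence, at $t=T_n$,
\begin{equation}\label{fin}
|c-c_0|+|y|+\|\vec r-\tfrac32\theta T_n^{-1/4}Y_-\|\lesssim T_n^{-0.7}.
\end{equation}
So $\Theta(T_n)<2$. Let $J\subset[T_0,T_n]$ be the interval on which $\Theta\le2$. On $J$ we have $\bar y=y$. By Lemma~\ref{pulse}, for $t\in J$ and every $M$,
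\begin{equation}\label{quiet}
\begin{gathered}
\|\vec\psi_j\|_\loc\lesssim\LR{t-t_j}^{-M},\\
\|(V_c(z)-V(x-y_j))\psi_j\|_2+|\LR{\psi_j,Q'(z)}|\lesssim t^{-0.4}\LR{t-t_j}^{-M}.
\end{gathered}
\end{equation}
It follows that
\begin{equation}\label{locs}
\int_t^{T_n}\|\vec b\|_\loc^2+\|\vec r\|_\loc^2\lesssim t^{-0.49},\qquad\|\vec v(t)\|_\loc^2+\int_t^{T_n}\|\vec v\|_\loc^2\lesssim t^{-0.45}.
\end{equation}

\emph{Step 3: the velocity.} If $I_j\subset J$, then \eqref{mod}, \eqref{quiet} and Lemma~\ref{pulse} give, for small $m$,
\[
|c(s_{j+1})-c(s_j)-\alpha_j|\le\tfrac12|\alpha_j|+C\int_{I_j}\big(\|\vec b\|_\loc^2+\|\vec r\|_\loc^2+t^{-2}\big).
\]
If also $\alpha_j=d_{j+1}$, then
\[
|d_j|\le\tfrac12|d_{j+1}|+C\int_{I_j}\big(\|\vec b\|_\loc^2+\|\vec r\|_\loc^2+t^{-2}+\dot c_0\big).
\]
We argue by downward induction, starting from \eqref{fin}. If $s_j\in J$ and $\alpha_l=d_{l+1}$ for all $l\ge j$, then summation and \eqref{locs} give $\sum_{l\ge i}|d_l|\lesssim s_i^{-0.49}$ for all $i\ge j$. So the cutoff in $\alpha'_{j-1}$ equals $1$, and $\alpha_{j-1}=d_j$. This closes the induction.

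On $I_j\cap J$ we now have
\[
|c-c_0|\le D_j:=|d_{j+1}|+\int_{I_j\cap J}(|\dot c|+\dot c_0),\qquad\sum_{l\ge j}D_l\lesssim s_j^{-0.45}.
\]
So the third quantity in \eqref{boot} is at most $\frac12$ on $J$. Also, since $|I_j|\simeq s_j^{2/3}$,
\begin{equation}\label{track}
\int_t^{T_n}|c-c_0|\,\|\p_z\vec b\|\lesssim t^{\frac23-\frac12-0.45+}=o(t^{-1/4}).
\end{equation}

\emph{Step 4: the remainder.} The function $\vec r$ solves \eqref{veq} with a new source $\vec F$ in place of $\vec G$. We claim that on $J$,
\begin{equation}\label{F}
\|\vec F(t)\|+\int_t^{T_n}\|\vec F\|=o(t^{-1/4}).
\end{equation}
The source has the following parts.
\begin{itemize}
\item The term $\vec G$, controlled by \eqref{Gb} and \eqref{locs}.
\item The error in Lemma~\ref{cloud} and the term $(V_c-V)b$. Both are $O(t^{-3/2+})$.
\item The term $(\dot y-c_0)\p_z\vec b$, controlled by \eqref{mod}, \eqref{locs} and \eqref{track}.
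\item The term $\sum a_j(V_c(z)-V(x-y_j))\psi_j$, controlled by \eqref{quiet}.
\item The term $f(b+\Psi+r)-f(b)-f(r)$.
\end{itemize}
The last one is $O\big((|b|^{p-1}+|r|^{p-1})|r|+|b|^{p-1}|\Psi|+|\Psi|^p\big)$. Since $p>5$ and $\iota$ is small,
\[
\|b\|_\infty^{p-1}+\|r\|_\infty^{p-1}=o(t^{-1}),\qquad\big\||b|^{p-1}\Psi\big\|_2\le o(t^{-3/4})\sum a_j\LR{t-t_j}^{-1/2}.
\]
We also have $\|\psi(t)\|_{2p}^p\lesssim\LR t^{-2}$. Splitting the sum $\Psi$ at $t_j=t/2$ and using \eqref{Psi}, we get $\int_t^\infty\|\Psi\|_{2p}^p\lesssim t^{-1}+t^{-7/24}$. Together with the pointwise bound in \eqref{Psi}, this proves \eqref{F}.

By \eqref{Gb}, \eqref{quiet} and Lemma~\ref{cloud}, the norm of $\LR{r,Q'(z)}$ in $L^2\cap L^\infty(t,T_n)$ is $o(t^{-1/4})$. By \eqref{F},
\begin{equation}\label{lam}
\dot\la_\pm=\pm k\la_\pm+o(t^{-1/4}).
\end{equation}
Thus $\la_+=o(t^{-1/4})$ by \eqref{fin}, while $|\la_-|\le2t^{-1/4}$ on $J$. The quadratic form
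\[
\mathcal E=\int r_2^2+r_x^2+(1-V_c(z))r^2+2c\,r_2r_x
\]
is conserved by $\p_t\vec r=\mathcal A\vec r$ when $\dot y=c$ is constant. Hence $|\dot{\mathcal E}|\lesssim\|\vec r\|(\|\vec F\|+\|\vec r\|^p+\|\vec v\|_\loc^2)$, and so $\mathcal E(t)\le Ct^{-1/2}$. Now \eqref{coer} gives $\|\vec r(t)\|\le Ct^{-1/4}$, and Proposition~\ref{LD} gives $\int_t^{T_n}\|\vec r\|_\loc^2\le Ct^{-1/2}$. These constants do not depend on $K$. So for large $K$, the second quantity in \eqref{boot} is also at most $\frac12$ on $J$.

\emph{Step 5: the unstable mode.} Suppose $\Theta>1$ somewhere. On $J$ this can only be caused by $t^{1/4}|\la_-|$. By \eqref{lam}, this function increases strictly in backward time once it is at least $1$. So $\la_-$ has constant sign on the nonempty interval $\{1<\Theta<2\}$, and $S\ne0$. If $|\theta|=1$, then $S$ has the sign of $\theta$, by \eqref{fin}. In every case $\theta'\ne\theta$, a contradiction. Hence $\Theta\le1$ on $[T_0,T_n]$.

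\emph{Step 6: the limit.} Translate in space so that $y(T_0)=0$, and let $n\to\infty$. Along a subsequence, $\alpha_j,y_j,c(t),y(t)$ converge, and the solutions converge locally uniformly and weakly in $\HH$ at each time. The tails of $\sum a_j$ are uniformly small. So the limit is a solution on $[T_0,\infty)$ with
\[
\vec u(t)=\big(\vec Q+\vec b(t)\big)(\cdot-y(t))+\sum_ja_j\vec\psi_j(t)+O(t^{-1/4}).
\]
The sum converges absolutely in $L^\infty_t\HH$, so it scatters to a free wave. After a time translation, this is the decomposition in Theorem~\ref{T3}.

Suppose that $\vec u\mp\vec Q_{\tilde c}(\cdot-\tilde y)$ were asymptotic to a free wave. Free waves and $b$ tend to zero in $L^\infty$. So the soliton has positive sign, $\tilde c\to0$ and $\tilde y-y\to0$. Then $\vec b(t,\cdot-y)-\vec v_*(t)\to0$ for some free wave $v_*$. Since $\|\p_z\vec b\|\to0$, the conserved quantity $\|\vec v_*(t,\cdot+1)-\vec v_*(t)\|$ vanishes, and so $v_*=0$. This contradicts $\|\vec b\|\to m>0$.\qed

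\end{document}
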